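\documentclass[11pt,reqno]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[hidelinks]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\inj}{inj}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\fU}{\mathfrak{U}}
\newcommand{\injM}{{\inj^\perp_{\scriptscriptstyle \partial M}}}

\title[A sharp lower bound for the low Steklov eigenvalues]{A short proof of a sharp lower bound\\ for the low Steklov eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
For a compact Riemannian manifold with boundary, Chakradhar, Colbois and Hassannezhad proved that $\sigma_k\ge \min\{1,\mu_kL^2\}/(4k\cR_L)$. Here $\sigma_k$ is the $k$th Steklov eigenvalue, $\cR_L$ is the resistance of the boundary collar of width $L$, and $\mu_k$ is the $k$th Neumann eigenvalue of any subdomain containing that collar. We prove the stronger inequality $\sigma_k\ge\tanh^2(L\sqrt{\mu_k})/\cR_L$ in a few lines, from the min--max principle, one pointwise identity and one application of the Cauchy--Schwarz inequality. We also show that the function $\tanh^2$ is optimal in every dimension and for every $k$.
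\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Throughout, $(M,g)$ is a compact connected Riemannian manifold of dimension $n\ge2$ whose boundary is smooth and has $b\ge1$ components. A number $\sigma$ is a Steklov eigenvalue of $M$ if the problem
\[
\begin{cases}
\Delta f=0&\text{in } M,\\
\partial_\nu f=\sigma f&\text{on }\partial M,
\end{cases}
\]
with $\nu$ the outward unit normal, has a nonzero solution. We list these eigenvalues with multiplicity as $0=\sigma_0<\sigma_1\le\sigma_2\le\cdots$.

When $k\ge b$, the geometry near $\partial M$ is enough to bound $\sigma_k$ from below \cite{CGH20,CGGS24}. The \emph{low} eigenvalues $\sigma_1,\dots,\sigma_{b-1}$ also depend on how the interior connects the boundary components. This dependence can be measured by isoperimetric constants, as in the Cheeger-type inequalities of Escobar \cite{Esc97}, Jammes \cite{Jam15}, and Hassannezhad and Miclo \cite{HM20}.

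It can also be measured by the Neumann spectrum. Kuttler and Sigillito \cite{KS68} bounded $\sigma_1$ from below in terms of the first positive Neumann eigenvalue on star-shaped planar domains. Their inequality was carried over to star-shaped domains in manifolds by Hassannezhad and Siffert \cite{HS20}, and to all indices by Berge \cite{Ber21}. Recently, Chakradhar, Colbois and Hassannezhad obtained a comparison that needs no assumption on shape or curvature. In its statement, $\injM$ is the normal injectivity radius of the boundary, $\cR_L$ is the maximum resistance \eqref{eq:resistance} of the collar of width $L$, and $\fU_L$ is the family of connected subdomains containing this collar.

\begin{theorem}[{\cite[Theorems 1.1 and 2.1]{CCH26}}]\label{thm:CCH}
For all $L\in(0,\injM]$ and $k\ge1$,
\[
\sigma_k(M)\ge\frac1{4k\,\cR_L}\min\Big\{1,\ \sup_{\Omega\in\fU_L}\mu_k(\Omega)L^2\Big\}.
\]
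\end{theorem}

The purpose of this note is to give a simpler proof of Theorem \ref{thm:CCH}. The argument produces the inequality
\begin{equation}\label{eq:intro}
\sigma_k(M)\ge\frac1{\cR_L}\tanh^2\!\Big(L\sqrt{\mu_k(\Omega)}\Big),\qquad \Omega\in\fU_L,
\end{equation}
which implies Theorem \ref{thm:CCH} with $\frac12$ in place of $\frac1{4k}$; see Theorem \ref{thm:main}. Inequality \eqref{eq:intro} is sharp for every low eigenvalue and every positive value of $L\sqrt{\mu_k}$ (Theorem \ref{thm:sharp}). It also gives the second main result of \cite{CCH26}, in which the minimum is removed for narrow collars, with a constant and a range of widths that are independent of $k$ (Theorem \ref{thm:narrow}).

Let us compare the two proofs. In \cite[Lemma 6.2 and Theorem 6.1]{CCH26}, one first derives a trace inequality $\int_{\partial M}f^2\le A\int f^2+B\int|\nabla f|^2$ by weighted averaging over the collar. One then subtracts from each Steklov eigenfunction its mean, estimates the cross terms in the energy, and distinguishes two cases according to whether the gradient term can be absorbed. These steps are replaced here by the pointwise identity
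\begin{equation}\label{eq:identity}
|\nabla(u\cosh\rho)|^2-|\nabla(u\sinh\rho)|^2=|\nabla u|^2-u^2|\nabla\rho|^2 .
\end{equation}
We arrange that $u\cosh\rho$ is a combination of Steklov eigenfunctions, that $\rho$ vanishes outside the collar, and that the right-hand side has nonnegative integral. Then passing from $u\cosh\rho$ to $u\sinh\rho$ confines the function to the collar without increasing its energy. The energy of a function confined to the collar is bounded below directly in terms of the resistance.

\begin{remark}
The ingredients are known. Steklov eigenfunctions serve as Neumann test functions in \cite{KS68,HS20,CCH26}, and we follow \cite[proof of Theorem 2.3]{Ber21} in selecting a single function from their span, constants included. The quantity $\cR_L$ and the weighted Cauchy--Schwarz inequality along normal rays are taken from \cite{CCH26}. The left-hand side of \eqref{eq:identity} equals $\langle\nabla(e^\rho u),\nabla(e^{-\rho}u)\rangle$, so \eqref{eq:identity} is the identity behind Agmon's decay estimates \cite{Agm82}. It is also a hyperbolic analogue of the IMS localisation formula \cite[Section 3.1]{CFKS87}. Hyperbolic functions relate Neumann eigenvalues to distances in the work of Friedman and Tillich \cite{FT00} as well, in an inequality involving volumes of subsets. To our knowledge, the use of \eqref{eq:identity} to compare the Steklov and Neumann spectra is new, as are \eqref{eq:intro} and its optimality.
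\end{remark}

Section \ref{sec:statements} fixes the notation and states the results. Section \ref{sec:examples} constructs the examples that show sharpness. The proof of Theorem \ref{thm:CCH} is in Section \ref{sec:proof} and does not depend on Section \ref{sec:examples}.

\section{Statements of the Main Results}\label{sec:statements}

Write $t=\dist(\cdot,\partial M)$ and let $0<L\le\injM$. Fermi coordinates $(t,x)$ identify the collar $\cC_L:=\{t<L\}$ with $[0,L)\times\partial M$. In these coordinates the volume element is $\varphi(t,x)\,dt\,dA(x)$, where $dA$ is the volume element of $\partial M$. Following \cite{CCH26}, the \emph{maximum resistance} of the collar is
\begin{equation}\label{eq:resistance}
\cR_L:=\sup_{x\in\partial M}\int_0^L\frac{dt}{\varphi(t,x)} .
\end{equation}
It can be infinite only if $L=\injM$. In that case the lower bounds are trivial, so we assume $\cR_L<\infty$.

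Let $\fU_L$ be the set of connected subdomains of $M$ that contain $\cC_L$. The Neumann eigenvalues of $\Omega\in\fU_L$ are given by
\begin{equation}\label{eq:minmax}
\mu_k(\Omega)=\inf_{\substack{V\subset H^1(\Omega)\\ \dim V=k+1}}\ \max_{0\ne u\in V}\frac{\int_\Omega|\nabla u|^2}{\int_\Omega u^2},\qquad k\ge0 .
\end{equation}
We use only this formula, so no regularity of $\partial\Omega$ is required.

\begin{theorem}\label{thm:main}
For all $L\in(0,\injM]$, $\Omega\in\fU_L$ and $k\ge1$,
\begin{equation}\label{eq:main}
\sigma_k(M)\ge\frac1{\cR_L}\tanh^2\!\Big(L\sqrt{\mu_k(\Omega)}\Big).
\end{equation}
Consequently,
\begin{equation}\label{eq:min}
\sigma_k(M)\ge\frac1{2\cR_L}\min\Big\{1,\ \sup_{\Omega\in\fU_L}\mu_k(\Omega)L^2\Big\}.
\end{equation}
\end{theorem}

By \cite[Theorem 2.2]{CCH26}, the product $\sigma_1\cR_L$ can stay bounded while $\mu_1L^2\to\infty$. The next result shows that \eqref{eq:main} gives the exact dependence.

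\begin{theorem}\label{thm:sharp}
Let $n,b\ge2$ and $L,a,\varepsilon>0$. There is a compact, connected, orientable Riemannian $n$-manifold $M$ with $b$ boundary components and $\injM>L$ such that
\[
\mu_k(M)\ge a^2\qquad\text{and}\qquad \sigma_k(M)\,\cR_L\le\tanh^2(aL)+\varepsilon,\qquad 1\le k\le b-1 .
\]
\end{theorem}

Thus, for any fixed $n$ and $k$, the function $\tanh^2$ in \eqref{eq:main} cannot be replaced by a nondecreasing function that exceeds it at some point of $(0,\infty)$.

For the last statement, denote the boundary components by $\Sigma_1,\dots,\Sigma_b$, and let $\overline\varphi_j(t)$ be the mean of $\varphi(t,\cdot)$ over $\Sigma_j$. For $L_0\in(0,\injM]$, put
\[
r_j:=\int_0^{L_0}\frac{dt}{\overline\varphi_j(t)},\qquad \underline\cR_{L_0}:=\min_{1\le j\le b}r_j .
\]

\begin{remark}
The proofs of Theorems \ref{thm:sharp} and \ref{thm:narrow} use the upper bound
\begin{equation}\label{eq:upper}
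\sigma_k(M)\le 1/\underline\cR_{L_0},\qquad 1\le k\le b-1,
\end{equation}
from \cite[Section 6]{CCH26}, whose proof we recall. Suppose first that $L_0<\injM$. The function equal to $\int_t^{L_0}\overline\varphi_j(s)^{-1}ds$ on the collar of $\Sigma_j$, and to zero elsewhere, has energy $|\Sigma_j|r_j$ and squared $L^2(\partial M)$-norm $|\Sigma_j|r_j^2$. These $b$ functions have disjoint supports, so the min--max principle for the Steklov problem gives \eqref{eq:upper}. The case $L_0=\injM$ follows by taking a limit.
\end{remark}

\begin{theorem}\label{thm:narrow}
Let $0<L\le L_0\le\injM$ and suppose that $\cR_L\le\frac12\underline\cR_{L_0}$. Then
\[
\sigma_k(M)\ge\frac1{2\cR_L}\sup_{\Omega\in\fU_L}\mu_k(\Omega)L^2,\qquad 1\le k\le b-1 .
\]
\end{theorem}

This contains \cite[Theorems 1.2 and 2.5]{CCH26}. There the constant is $\frac1{4k}$, and the range of $L$ is chosen so that $\cR_L\le\frac1{4k}\underline\cR_{L_0}$.

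\section{Proof of Theorem \ref{thm:sharp} via a Family of Examples}\label{sec:examples}

The examples consist of $b$ thin warped cylinders attached to a small central piece. They are graph-like manifolds of the kind studied in \cite{EP05}, but we estimate their eigenvalues directly. Each cylinder has volume density $\cosh^2(at)$ up to distance $L$ from the boundary, and ends in a short neck of prescribed resistance.

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thm:sharp}]
\emph{The density.} Fix $r$ with
\[
0<r<r_*:=\frac1{a\sinh(aL)\cosh(aL)} .
\]
For $0<\eta<\min\{1,r\}$, choose a smooth function $\varphi$ on $[0,\infty)$ that equals $\cosh^2(at)$ on $[0,L]$, equals $\eta$ on $[L+\eta^2,\infty)$, and satisfies $\eta\le\varphi\le2\cosh^2(aL)$ in between. Define $\ell$ by $\int_L^\ell\varphi^{-1}=r$. Then $L+\eta^2<\ell\le L+\eta^2+r\eta$, so $m:=\int_L^\ell\varphi$ tends to $0$ with $\eta$. Since $r<r_*$, we can fix $\eta$ such that
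\begin{equation}\label{eq:neck}
r\big(a\sinh(aL)+a^2m\big)<\frac1{\cosh(aL)} .
\end{equation}

Let $w$ solve $(\varphi w')'=-a^2\varphi w$ with $w(0)=1$ and $w'(0)=0$. On $[0,L]$ we have $w=1/\cosh(at)$ and $\varphi w'=-a\sinh(at)$. We claim that $w>0$ on $[0,\ell]$. Otherwise, let $z\in(L,\ell]$ be its first zero. On $[0,z]$ the function $w$ decreases, so $0\le w\le1$ there, and hence $-\varphi w'\le a\sinh(aL)+a^2m$ on $[L,z]$. Dividing by $\varphi$ and integrating over $[L,z]$ contradicts \eqref{eq:neck}.

We now make the classical Riccati substitution $q:=-\varphi w'/w$ on $[0,\ell]$. It satisfies $q(0)=0$ and $q'=a^2\varphi+q^2/\varphi$. For $u\in H^1(0,\ell)$, this gives
\[
(u'^2-a^2u^2)\varphi+(qu^2)'=(\varphi u'+qu)^2/\varphi\ge0,
\]
and therefore
\begin{equation}\label{eq:arm}
\int_0^\ell(u'^2-a^2u^2)\,\varphi\,dt\ge-q(\ell)\,u(\ell)^2 .
\end{equation}

\emph{The manifold.} Let $H$ be the sphere $\mathbb S^n$ with $b$ disjoint balls removed. Give it a metric that, near each boundary component, is the product of an interval with the unit sphere $\mathbb S^{n-1}$. Let $H_\delta$ denote $H$ with its metric multiplied by $\delta^2$. To each component of $\partial H_\delta$ glue the end $t=\ell$ of a copy of
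\[
\Big([0,\ell]\times\mathbb S^{n-1},\ dt^2+\delta^2\big(\varphi(t)/\eta\big)^{\frac2{n-1}}g_{\mathbb S^{n-1}}\Big).
\]
Since $\varphi=\eta$ near $\ell$, the result is a smooth Riemannian manifold $M$. It has $b$ boundary components and $\injM\ge\ell>L$, and the volume density of $\cC_\ell$ is $\varphi(t)$.

\emph{The Neumann eigenvalues.} Let $u\in H^1(M)$ satisfy $\int_{H_\delta}u=0$. The Poincar\'e and trace inequalities on the fixed manifold $H$ give, after rescaling,
\[
\int_{H_\delta}|\nabla u|^2\ge\frac c{\delta^2}\int_{H_\delta}u^2+\frac c\delta\int_{\partial H_\delta}u^2,
\]
with $c>0$ independent of $\delta$. Integrating \eqref{eq:arm} over the cross-sections of the cylinders gives
\[
\int_{M\setminus H_\delta}|\nabla u|^2\ge a^2\int_{M\setminus H_\delta}u^2-\frac{q(\ell)}\eta\int_{\partial H_\delta}u^2 .
\]
Choose $\delta$ so small that $c/\delta^2\ge a^2$ and $c/\delta\ge q(\ell)/\eta$. Adding the two inequalities yields $\int_M|\nabla u|^2\ge a^2\int_Mu^2$. This holds on a subspace of codimension one, so $\mu_k(M)\ge\mu_1(M)\ge a^2$.

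\emph{The Steklov eigenvalues.} We have $\cR_L=\tanh(aL)/a$ and $\underline\cR_\ell=\cR_L+r$. By \eqref{eq:upper},
\[
\sigma_k(M)\,\cR_L\le\frac{\cR_L}{\cR_L+r},\qquad 1\le k\le b-1 .
\]
Since $\cR_L+r_*=\coth(aL)/a$, the right-hand side tends to $\tanh^2(aL)$ as $r\to r_*$. It therefore suffices to carry out the construction with $r$ close to $r_*$.
\end{proof}

\section{Proof of the Main Results}\label{sec:proof}

\begin{proof}[\normalfont\bfseries Proof of Theorems \ref{thm:main} and \ref{thm:CCH}]
Put $\mu=\mu_k(\Omega)$ and $\rho=\sqrt\mu\,\max\{L-t,0\}$. The function $\rho$ is Lipschitz on $M$, and $|\nabla\rho|^2\le\mu$ almost everywhere.

Let $E$ be the span of $L^2(\partial M)$-orthonormal Steklov eigenfunctions for $\sigma_0,\dots,\sigma_k$. Every nonzero $f\in E$ has $\int_{\partial M}f^2>0$ and, by Green's formula, $\int_M|\nabla f|^2\le\sigma_k\int_{\partial M}f^2$. In particular, the functions $u=f/\cosh\rho$ with $f\in E$ form a $(k+1)$-dimensional subspace of $H^1(\Omega)$. By \eqref{eq:minmax}, we can choose $f\ne0$ so that $\int_\Omega|\nabla u|^2\ge\mu\int_\Omega u^2$.

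Set $v=u\sinh\rho=f\tanh\rho$. Then
\[
\nabla f=\cosh\rho\,\nabla u+u\sinh\rho\,\nabla\rho,\qquad
\nabla v=\sinh\rho\,\nabla u+u\cosh\rho\,\nabla\rho .
\]
The cross terms in $|\nabla f|^2$ and $|\nabla v|^2$ are equal, so
\begin{equation}\label{eq:energy}
\int_\Omega|\nabla f|^2-\int_\Omega|\nabla v|^2=\int_\Omega\big(|\nabla u|^2-u^2|\nabla\rho|^2\big)\ge0 .
\end{equation}
Since $v$ vanishes at $t=L$, the Cauchy--Schwarz inequality gives, for each $x\in\partial M$,
\begin{equation}\label{eq:ray}
v(0,x)^2=\Big(\int_0^L\partial_tv\,dt\Big)^2\le\cR_L\int_0^L|\nabla v|^2\varphi\,dt .
\end{equation}
Integrating over $\partial M$, and using $\cC_L\subset\Omega$ and \eqref{eq:energy}, we obtain
\[
\tanh^2(L\sqrt\mu)\int_{\partial M}f^2=\int_{\partial M}v^2
\le\cR_L\int_\Omega|\nabla v|^2
\le\cR_L\int_\Omega|\nabla f|^2
\le\cR_L\,\sigma_k\int_{\partial M}f^2 .
\]
This proves \eqref{eq:main}.

Finally, $\tanh$ is increasing and concave on $[0,\infty)$, so $\tanh s\ge\tanh(1)\min\{1,s\}$. As $\tanh^2(1)=0.58\ldots>\frac12$, taking the supremum over $\Omega$ gives \eqref{eq:min}, and hence Theorem~\ref{thm:CCH}.
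\end{proof}

\begin{proof}[\normalfont\bfseries Proof of Theorem \ref{thm:narrow}]
Let $\Omega\in\fU_L$ and $1\le k\le b-1$. By \eqref{eq:main} and \eqref{eq:upper},
\[
\tanh^2\!\Big(L\sqrt{\mu_k(\Omega)}\Big)\le\frac{\cR_L}{\underline\cR_{L_0}}\le\frac12<\tanh^2(1).
\]
Hence $\mu_k(\Omega)L^2<1$, and the minimum in \eqref{eq:min} equals its second entry.
\end{proof}

\end{document}
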